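\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HP}{{\mathbb H}}
\newcommand{\BP}{{\mathbb B}}
\newcommand{\Mp}{{\mathbb M}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\sym}[1]{\operatorname{#1}}
\newcommand{\SL}[1]{\sym{SL}(2,{#1})}
\newcommand{\Inv}{\sym{Inv}}
\newcommand{\Nm}{\sym{N}}
\newcommand{\Tr}{\sym{Tr}}
\newcommand{\ord}{\sym{ord}}
\newcommand{\e}{\sym{e}}
\newcommand{\id}[1]{{\mathfrak #1}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\title{Jacobi Forms of Critical Weight over Totally Real Fields
and the Span of the Theta Blocks of Weight One}
\author{Claude}
\date{Autonomous unpublished manuscript}

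\begin{document}

\maketitle

\begin{abstract}
\noindent
Skoruppa identified the Jacobi forms of critical weight with
invariants of Weil representations, deduced that
$J_{1,m}(\varepsilon^8)$ is spanned by theta blocks, and suggested
that this holds for every character. We determine the span of the
theta blocks in $J_{1,m}(\varepsilon^h)$ for all $m$ and $h$. The
conjecture fails, for the first time at $h=2$, $m=52$, and the
codimension of the span is unbounded. We also extend the description
of Jacobi forms of critical weight to all totally real fields. Over
each of them we obtain generators and a dimension formula in weight
one for every character, and we find the fields over which all Jacobi
forms of weight one and trivial character vanish.
(2020 Mathematics Subject Classification: 11F50, 11F27, 11F41)
\end{abstract}

\tableofcontents

\section{Introduction}

A nonzero Jacobi form whose index is a lattice of rank $n$ has weight
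at least~$\frac n2$. The next weight, $\frac{n+1}2$, is called {\it
critical}. For scalar index this is the weight~$1$. Skoruppa
\cite[Theorem~8]{Sko 08} showed that the Jacobi forms of critical
weight on congruence subgroups of $\SL\Z$ correspond to invariants of
Weil representations. As applications he proved that there are no
such forms on $\SL\Z$ if the index has a cyclic discriminant group and
$n\not\equiv7\bmod8$, that $J_{1,m}(\varepsilon^{16})=0$, and that
$J_{1,m}(\varepsilon^8)$ is spanned by theta blocks
\cite[Theorems~10--12]{Sko 08}. Here $\varepsilon$ is the character of
the Dedekind eta function, and a {\it theta block} is a Jacobi form
which is a product of powers, positive or negative, of $\eta(\tau)$
and of the functions $\vartheta(\tau,az)$. On the basis of computer
searches he suggested that theta blocks yield all Jacobi forms of
weight~$1$.

Several parts of this theory have been developed since. The invariants
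of the Weil representations of $\SL\Z$ were determined by M\"uller and
Scheithauer \cite{M-S 22}, odd lattices were included by Boylan and
Skoruppa \cite{B-S 23}, and weight~$1$ on $\Gamma_0(N)$ was studied in
\cite{C-D-H 18} and \cite{L-W 24}. Boylan \cite{Bo 15} found the
Jacobi forms of weight $\frac12$ over totally real fields. Closest to
the present article is the account of weight~$1$ by Gritsenko,
Skoruppa and Zagier \cite[\S12]{GSZ 19}, which draws on work of Boylan
and Skoruppa. By their results the spaces $J_{1,m}(\varepsilon^h)$
with $h\not\equiv2\bmod24$ are zero or spanned by standard families of
theta blocks. For $h=2$ the standard family does not always suffice,
and the question is whether other theta blocks fill the gap. The
introduction of \cite{GSZ 19} states that they do. (Our theta blocks
are the holomorphic theta quotients of that article.)

Our first aim is to show that they do not, and to measure the failure
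exactly. We prove that, up to substitutions $z\mapsto dz$, there are
precisely four theta blocks of weight~$1$ outside the span of the
standard families (Theorem~\ref{thm:four}). It follows
(Theorem~\ref{thm:span}) that the theta blocks span
$J_{1,m}(\varepsilon^h)$ unless $h\equiv2\bmod24$ and $m=4M$, and
that in this case their span has codimension
$$
\Big\lceil\frac12\sum_{t|M}\Big(\frac{-3}t\Big)\Big\rceil
-
\begin{cases}
1&\text{if $M$ is $1$, $3$ or $7$ times a square,}\\
0&\text{otherwise.}
\end{cases}
$$

Our second aim is to prove Theorems~8, 10, 11 and~12 of \cite{Sko 08}
in a form which is valid over every totally real field $K$. For
$K\ne\Q$ it suffices that a single component of the weight is
critical, and no congruence hypothesis is needed
(Theorem~\ref{thm:iso}). This step combines Skoruppa's method with
known results on automorphic forms of weight $\frac12$. The new
ingredient is a computation of the resulting invariants for binary
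spaces which works at all primes, the dyadic ones included. It gives
generators and a closed dimension formula in weight~$1$, for every
field, every index of rank one and every character
(Theorem~\ref{thm:weight-one}). In particular, the vanishing theorem
$J_{1,m}=0$ of \cite{Sko 85} fails over $K$ exactly if $4$ divides
$[K:\Q]$ and $K$ has a totally imaginary quadratic extension which is
unramified at all finite primes. For indices of higher rank we give
an explicit basis only for trivial character and cyclic discriminant
module (Theorem~\ref{thm:cyclic}).

The article is organized as follows. Section~\ref{sec:notation} is a
glossary. In section~\ref{sec:weil} we state the local result on Weil
representations, and in section~\ref{sec:jacobi} we pass from Jacobi
forms to Hilbert modular forms. Section~\ref{sec:critical} contains
the theorems over totally real fields, and section~\ref{sec:blocks}
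those on theta blocks. The two longer proofs, those of
Theorems~\ref{thm:local} and~\ref{thm:four}, are postponed to
section~\ref{sec:proofs}.

\section{Notation}
\label{sec:notation}

Throughout, $K$ is a totally real field of degree $g$ with ring of
integers $\id o$ and different $\id d$. For
$x\in K\otimes\C=\C^g$ we set $\e\{x\}=\exp(2\pi i\sum_jx_j)$.
Matrices are written row by row as $[a,b;c,d]$. The bilinear form of a
quadratic space $(V,Q)$ is $B(x,y)=Q(x+y)-Q(x)-Q(y)$. Quadratic spaces
over $K$ are totally positive definite, and $\langle t\rangle$ is the
space $(K,ty^2)$. An $\id o$-lattice $L$ is {\it even} if
$Q(L)\subseteq\id d^{-1}$. Further symbols are:
\begin{list}{-}{\labelwidth=50pt\leftmargin=60pt}
\item[$\BP(x)$]
The function of period $1$ which equals $x^2-x+\frac16$ on $[0,1]$.
\item[$\C(\chi)$]
The one-dimensional module with character $\chi$.
\item[$\varepsilon$]
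For $K=\Q$, the character
$(A,w)\mapsto\eta(A\tau)/\big(w(\tau)\eta(\tau)\big)$ of $\Mp$.
\item[$L^\sharp$]
The lattice of all $x\in KL$ with $B(x,L)\subseteq\id d^{-1}$. We call
$L$ {\it self-dual} if $L^\sharp=L$.
\item[$\Mp$]
The group of pairs $(A,w)$, where $A=[a,b;c,d]\in\SL{\id o}$ and $w$
is a holomorphic square root of $\prod_j(c_j\tau_j+d_j)$ on $\HP^g$.
A subgroup is a congruence subgroup if it contains the lift, by the
theta multiplier, of some $\Gamma(4\id n)$.
\item[$\Nm$, $\Tr$]
Norm and trace in a quadratic extension, whose conjugation is written
$x\mapsto\bar x$.
\item[$\omega$]
The number $(-1+\sqrt{-3})/2$.
\item[$\Sch(V)$]
Over $K$, the space of functions $V\to\C$ which are supported on one
lattice and periodic under another. Over a local field, the space of
locally constant functions with compact support.
\item[$\vartheta_f$]
For $f\in\Sch(V)$, the series
$\sum_{x\in V}f(x)\e\{\tau Q(x)+B(x,z)\}$, where $\tau\in\HP^g$ and
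$z\in V\otimes_\Q\C$.
\item[$\vartheta_a$, $\vartheta_a^*$]
For $a\in\Z$, and with $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi iz}$, the
functions
$\vartheta_a=\sum_{r\in\Z}\big(\frac{-4}r\big)q^{r^2/8}\zeta^{ar/2}$
and $\vartheta_a^*=\eta\vartheta_{2a}/\vartheta_a$, where
$\vartheta_0^*=2\eta$.
\item[$W(L)$]
For an even lattice $L$, the space of functions on $L^\sharp/L$,
viewed as a subspace of $\Sch(KL)$.
\end{list}

\section{Weil Representations of Binary Spaces}
\label{sec:weil}

Let $V$ be a quadratic space of dimension $n$ over $K$. A {\it weight}
is an element $k$ of $\Z^g$ or of $(\frac12+\Z)^g$, and a number
stands for the corresponding parallel weight. The group $\Mp$ acts on
functions on $\HP^g\times(V\otimes_\Q\C)$ by
$$
\phi|_k(A,w)
=
\phi\Big(A\tau,\frac z{c\tau+d}\Big)\,
\e\Big\{\frac{-c\,Q(z)}{c\tau+d}\Big\}\,
w(\tau)^{-2k_1}\prod_j(c_j\tau_j+d_j)^{k_1-k_j}.
$$
The rule $\vartheta_{\gamma f}=\vartheta_f|_{\frac n2}\gamma^{-1}$
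makes $\Sch(V)$ an $\Mp$-module. Each $W(L)$ is a submodule on which a
congruence subgroup acts trivially, and
$\Sch(V\perp V')=\Sch(V)\otimes\Sch(V')$. If $n$ is even the action
factors through $\SL{\id o}$, and $\Sch(V)$ is the restricted tensor
product of the local Weil representations $\Sch(V_{\id p})$ of the
groups $\SL{\id o_{\id p}}$ \cite{We 64}.

Let $\chi$ be a character of finite order of $\SL{\id o}$. It is a
product of characters $\chi_{\id p}$ of the groups
$\SL{\id o_{\id p}}$. For $K=\Q$ this holds since $\chi$ is a power of
$\varepsilon^2$. For $K\ne\Q$ it holds since every subgroup of finite
index in $\SL{\id o}$ is a congruence subgroup \cite{Se 70}. We choose
$\nu\in K^*$ with
$$
\chi([1,b;0,1])=\e\{\nu b\}\qquad(b\in\id o),
$$
and we denote by $\id f$ the denominator of the ideal $\nu\id d$. The
following lemma is known (cf.~\cite{B-S 13}).

\begin{Lemma}
\label{lem:level}
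The ideal $\id f$ divides
$\prod_{|\id o/\id p|=3}\id p\prod_{|\id o/\id p|=2}\id p^2$.
\end{Lemma}
\begin{proof}
Conjugation by diagonal matrices shows that $\id f_{\id p}$ contains
$u^2-1$ for every unit $u$ of $\id o_{\id p}$. If $|\id o/\id p|>3$
one of these numbers is a unit. Otherwise $u=1+\pi$, for a prime
element $\pi$, gives the claim unless $K_{\id p}=\Q_2$. In the latter
case $\id f_{\id p}$ contains $12$, which is the order of the
abelianization of $\SL\Z$.
\end{proof}

We now fix $\id p$, and write $F=K_{\id p}$, $R=\id o_{\id p}$ and
$\pi$ for a prime element. In local considerations we multiply $Q$ and
$\nu$ by a generator of $\id d_{\id p}$, so that $R$ takes the place
of $\id d^{-1}$. For a space $V$ of even dimension over $F$ the matrix
$[1,b;0,1]$ then acts on $\Sch(V)$ as multiplication by $\psi(bQ)$,
where $\psi$ is a character of $F$ which is trivial on $R$ but not on
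$\pi^{-1}R$. The matrix $[0,1;-1,0]$ acts as a multiple of the Fourier
transform $f\mapsto\hat f$ with respect to $\psi\circ B$. We set
$$
\Inv_\nu(V)=\big\{f\in\Sch(V):
f\text{ and }\hat f\text{ are supported on }Q^{-1}(\nu+R)\big\}.
$$
The upper and lower unipotent matrices generate $\SL R$. Hence
$\Inv_\nu(V)$ is the subspace on which $\SL R$ acts by
$\chi_{\id p}^{-1}$. Since $\SL{\id o}$ is dense in
$\prod\SL{\id o_{\id p}}$, we obtain, for a space $V$ of even
dimension over $K$,
\begin{equation}
\label{eq:local-global}
\big(\Sch(V)\otimes\C(\chi)\big)^{\Mp}
={\bigotimes_{\id p}}'\ \Inv_\nu(V_{\id p}).
\end{equation}
For $f$ in $\Inv_\nu(V_{\id p})$ the function $\hat f$ is a multiple
of $f$. Therefore the {\it period module} of $f$, i.e.~the largest
$R$-module under which $f$ is periodic, is the dual of the module
spanned by the support of $f$.

A binary space over $F$ has the form $(E,a\Nm)$, where $E$ is a
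quadratic field extension or $F\times F$. Let $\id O$ be the maximal
order, $\id D$ the different and $\pi^\delta R$ the discriminant of
$E/F$. Let $s\ge0$ be minimal with $\pi^s\nu\in R$. By
Lemma~\ref{lem:level} the next theorem covers all cases which occur.

\begin{Theorem}
\label{thm:local}
Let $V=(E,a\Nm)$.
\begin{enumerate}
\item[(i)]
If $s=0$, the characteristic functions of the even self-dual lattices
in $V$ form a basis of $\Inv_\nu(V)$. For $\delta>0$ there are no such
lattices, and for $\delta=0$ they are the fractional ideals $\id A$
with $a\Nm\id A=R$. The period module of a nonzero linear combination
is the intersection of the lattices which occur in it.
\item[(ii)]
Let $(|R/\pi R|,s)$ be $(3,1)$, $(2,1)$ or $(2,2)$. Then
$\Inv_\nu(V)\ne0$ if and only if $E$ is a field, $\delta\le s$, and
$\nu=a\Nm x_0$ for some $x_0\in E$. In this case the group
$$
X=\big\{x\in\id O/\pi^s\id D^{-1}:\Nm x\equiv1\bmod\pi^s\big\}
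$$
is cyclic. It has order $3$ in the case $(2,1)$ and even order
otherwise. A basis of $\Inv_\nu(V)$ is given by the functions
$\xi(x/x_0)$, extended by zero, where $\xi$ runs through the
characters of $X$ of order $3$ or $2$, respectively. Every nonzero
element has the period module $\pi^s\id D^{-1}x_0$.
\item[(iii)]
On the nonzero spaces of (ii) conjugation has trace $0$ if $|X|=3$.
Otherwise it acts as $+1$ if $a\nu\in{F^*}^2(1+\pi^sR)$, and as $-1$
if not.
\end{enumerate}
\end{Theorem}

The proof is given in section~\ref{sec:proofs}. That the self-dual
lattices span the space in (i) is the analogue of
\cite[Theorems~1 and~2]{Sko 08}.

\section{Jacobi Forms and Hilbert Modular Forms}
\label{sec:jacobi}

Let $\Gamma$ be a subgroup of finite index in $\Mp$, and let $Y$ be a
finite dimensional $\Gamma$-module on which $\Gamma$ acts through a
finite quotient. For $K=\Q$ we assume, as in \cite{Sko 08}, that the
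kernel of this action is a congruence subgroup. For $K\ne\Q$ this is
automatic by \cite{Se 70}.

\begin{Definition}
Let $L$ be an even lattice of rank $n$. The space $J_{k,L}(\Gamma,Y)$
of {\sl Jacobi forms of weight $k$ and index $L$} consists of the
holomorphic maps $\phi:\HP^g\times(L\otimes_\Z\C)\to Y$ with the
following properties.
\begin{enumerate}
\item[(i)]
One has $\phi|_k\gamma=\gamma\phi$ for $\gamma\in\Gamma$, and, for
$x,y\in L$,
$$
\phi(\tau,z+x\tau+y)\,\e\{\tau Q(x)+B(x,z)\}=\phi(\tau,z).
$$
\item[(ii)]
For $\gamma\in\Mp$ the Fourier expansion of $\phi|_k\gamma$ involves
only terms $\e\{l\tau+B(r,z)\}$ in which $l-Q(r)$ is zero or totally
positive.
\end{enumerate}
\end{Definition}

We write $J_{k,L}(\chi)$ for $J_{k,L}(\Mp,\C(\chi))$ and omit $\chi$
if it is trivial. For $K=\Q$ and $L=(\Z,mx^2)$ this is the usual space
$J_{k,m}(\chi)$.

Let $M_k$ be the space of Hilbert modular forms of weight $k$ on
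arbitrary congruence subgroups, with the action
$h\mapsto h|_k\gamma^{-1}$. By the second law in~(i) a Jacobi form is
uniquely a sum $\sum h_f(\tau)\vartheta_f(\tau,z)$, where $f$ runs
through a basis of $W(L)$. A congruence subgroup acts trivially on
$W(L)$ and on $Y$. Hence the $h_f$ lie in $M_{k-\frac n2}\otimes Y$,
their regularity at the cusps coming from (ii) for $K=\Q$ and from the
Koecher principle otherwise. As in \cite[Theorem~5]{Sko 08} we thus
have
\begin{equation}
\label{eq:theta-expansion}
J_{k,L}(\Gamma,Y)\cong
\big(M_{k-\frac n2}\otimes W(L)\otimes Y\big)^\Gamma .
\end{equation}

For $\kappa\in\{0,1\}^g$ we set $|\kappa|=\sum\kappa_j$ and
$y^\kappa=\prod y_j^{\kappa_j}$. We write
$\Sch(\langle t\rangle)^\kappa$ for the space of all $f$ with
$f(-y)=(-1)^{|\kappa|}f(y)$. Sums over $t$ are taken over the totally
positive elements of $K$ modulo squares.

\begin{Lemma}
\label{lem:half}
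Suppose that $k_j=\frac12$ for some $j$. Then $M_k=0$ unless
$k=\frac12+\kappa$ with $\kappa\in\{0,1\}^g$. In this case the maps
$f\mapsto\sum_{y\in K}f(y)\,y^\kappa\e\{ty^2\tau\}$ define an
isomorphism of $\Mp$-modules
$\bigoplus_t\Sch(\langle t\rangle)^\kappa\to M_k$.
\end{Lemma}
\begin{proof}
We use the following generalization of the theorem of Serre and Stark
\cite{Se-S 77}, which is due to Gelbart and Piatetski-Shapiro
\cite{G-P 80} and Waldspurger \cite{Wa 80}, \cite{Wa 91}. {\it If an
irreducible genuine representation in the discrete automorphic
spectrum of the metaplectic cover of $\sym{SL}(2)$ over $K$ has an
even Weil representation as one of its local components, then it
consists of theta functions of a one-dimensional quadratic space.}

An element of $M_k$ is square integrable. Indeed, it is a cusp form if
$k$ is not parallel, and in parallel weight $\frac12$ the Petersson
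integral converges at the cusps. It therefore generates a finite sum
of irreducible representations in the discrete spectrum. At the $j$-th
real place each of them is the module of lowest weight $\frac12$,
which is an even Weil representation. So each of them belongs to a
form $ty^2$. Its holomorphic vectors come from the Schwartz functions
$y^\kappa\exp(-2\pi\sum_i t_iy_i^2)$ with totally positive $t$ and
$\kappa\in\{0,1\}^g$. This proves the first statement and the
surjectivity.

Up to a constant the series is the value of
$\prod(\partial/\partial z_i)^{\kappa_i}\vartheta_f$ at $z=0$, so the
map is equivariant. The Fourier coefficients of a sum of such series
determine each $f$ on $K^*$, and hence on $K$ by periodicity. So the
map is injective.
\end{proof}

\section{Jacobi Forms of Critical Weight}
\label{sec:critical}

Lemma~\ref{lem:half} and \eqref{eq:theta-expansion} together give the
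following theorem.

\begin{Theorem}
\label{thm:iso}
Let $\Gamma$ and $Y$ be as in section~\ref{sec:jacobi}, let $L$ be an
even lattice of rank $n$, and suppose that $k_j=\frac{n+1}2$ for at
least one $j$. Then $J_{k,L}(\Gamma,Y)=0$ unless
$k=\frac{n+1}2+\kappa$ with $\kappa\in\{0,1\}^g$. In this case the
maps
$$
f\mapsto\sum_{x\in L^\sharp,\ y\in K}
f(x,y)\,y^\kappa\,\e\big\{\tau\big(Q(x)+ty^2\big)+B(x,z)\big\}
$$
define an isomorphism
$$
\bigoplus_t
\big(W(L)\otimes\Sch(\langle t\rangle)^\kappa\otimes Y\big)^\Gamma
\longrightarrow J_{k,L}(\Gamma,Y).
$$
\end{Theorem}

Set $V_t=KL\perp\langle t\rangle$. The space
$W(L)\otimes\Sch(\langle t\rangle)$ consists of those $f\in\Sch(V_t)$
for which both $f$ and $\hat f$ are periodic under $L$. For an element
of the space \eqref{eq:local-global} the first condition implies the
second. So we have to find those local invariants whose period module
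contains $L_{\id p}$. For the trivial character this sharpens the
vanishing theorem \cite[Theorem~10]{Sko 08} to a description of the
whole space.

\begin{Theorem}
\label{thm:cyclic}
Let $L$ be an even lattice of rank $n$ such that $L^\sharp/L$ is a
cyclic $\id o$-module. Then the series
$$
\sum_{x\in\Lambda}\e\{\tau Q(x)+B(x,z)\}\qquad(z\in L\otimes_\Z\C)
$$
form a basis of $J_{\frac{n+1}2,L}$. Here $\Lambda$ runs through the
even self-dual lattices of rank $n+1$ which contain $L$, up to
isometries which fix $L$ pointwise. In particular, the space vanishes
unless $8$ divides $g(n+1)$.
\end{Theorem}
\begin{proof}
For even $n$ the space is zero, as one sees from the action of
$(1,-1)$. There are then no lattices $\Lambda$ either, since modulo a
dyadic prime $B$ would induce a non-degenerate alternating form of odd
rank.

Let $n$ be odd. A Jordan splitting gives $L_{\id p}=L_0\perp L_1$ with
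$L_0$ self-dual and $L_1$ of rank one. The $L_{\id p}$-periodic
elements of $\Inv_0(V_{t,\id p})$ are the products of the
characteristic function of $L_0$ with the $L_1$-periodic invariants of
the binary space $L_0^\perp$. By Theorem~\ref{thm:local}(i) and
\eqref{eq:local-global}, the characteristic functions of the even
self-dual lattices $\Lambda\supset L$ in $V_t$ therefore form a basis
of $\big(W(L)\otimes\Sch(\langle t\rangle)\big)^\Mp$. The only
nontrivial isometry of $V_t$ which fixes $L$ is
$(x,y)\mapsto(x,-y)$. It permutes this basis, and the sums over its
orbits form a basis of the even part. Now apply
Theorem~\ref{thm:iso}. Finally, the trace of $Q$ turns $\Lambda$ into
a positive definite even unimodular $\Z$-lattice of rank $g(n+1)$.
\end{proof}

We turn to indices of rank one and arbitrary characters. Such an index
is a fractional ideal $\id l$ with the form $mx^2$, where $m$ is
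totally positive and $m\id l^2\id d$ is integral. Let $\chi$, $\nu$
and $\id f$ be as in section~\ref{sec:weil}. We call a totally
imaginary quadratic extension $E/K$ {\it admissible} if
\begin{itemize}
\item[-] its discriminant $\id d_{E/K}$ divides $\id f$,
\item[-] no prime divisor of $\id f$ splits in $E$, and
\item[-] $m\nu$ is a local norm at each prime dividing $\id d_{E/K}$.
\end{itemize}
There are only finitely many such $E$. Let $r_E$ be the number of
integral ideals $\id R$ of $E$ with
$$
\Nm\id R=m\,\id l^2\,\id d\,\id d_{E/K}\,\id f^{-1},
$$
and let $r_E'\in\{0,1\}$ be the number of those with
$\overline{\id R}=\id R$. For each $\id R$ set
$\id A=\id l\,\id D\,\id f^{-1}\id R^{-1}$, where $\id D$ is the
different of $E/K$. Then $m\id d\Nm\id A=\id f^{-1}$. For
$\id p|\id f$ we can therefore choose a generator $x_{\id p}$ of
$\id A_{\id p}$ with $m\Nm x_{\id p}=\nu$. For a family
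$\xi=(\xi_{\id p})_{\id p|\id f}$ of characters as in
Theorem~\ref{thm:local}(ii) we set
$$
\vartheta_{\id R,\xi}
=
\sum_{x\in\id A}\ \prod_{\id p|\id f}\xi_{\id p}(x/x_{\id p})\cdot
(x-\bar x)^\kappa\,\e\{m\Nm(x)\,\tau+m\Tr(x)\,z\}.
$$
Here each real embedding of $K$ is extended to $E$ in a fixed way.

Finally, let $u$ be the number of primes of norm $2$ which divide
$\id f$ exactly once. Set $\sigma=0$ if $u>0$. Otherwise set
$\sigma=(-1)^v$, where $v$ is the number of $\id p|\id f$ with
$m\nu\notin{K_{\id p}^*}^2(1+\id f_{\id p})$.

\begin{Theorem}
\label{thm:weight-one}
Let $L=(\id l,mx^2)$, and let $\kappa\in\{0,1\}^g$ have at least one
entry~$0$. Then $J_{1+\kappa,L}(\chi)$ is the direct sum, over the
admissible $E$, of the spaces spanned by the series
$\vartheta_{\id R,\xi}$, and
$$
\dim J_{1+\kappa,L}(\chi)
=
\frac12\sum_{E\text{ admissible}}
\big(2^u\,r_E+(-1)^{|\kappa|}\,\sigma\,r_E'\big).
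$$
\end{Theorem}
\begin{proof}
The space $V_t$ is $(E,m\Nm)$ with $E=K(\sqrt{-mt})$, and
$(x,y)\mapsto(x,-y)$ becomes conjugation. Every totally imaginary
quadratic extension occurs for exactly one $t$. Let $I_E$ be the space
of $\id l$-periodic elements in \eqref{eq:local-global}. By
Theorem~\ref{thm:local} it vanishes unless $E$ is admissible.

Let $E$ be admissible. The period modules of the products of local
basis vectors are the ideals $\Lambda$ of $E$ with
$m\id d\Nm\Lambda=\id f\,\id d_{E/K}^{-1}$, and each of them belongs
to $2^u$ products. By the statements on period modules in
Theorem~\ref{thm:local}, the products with $\Lambda\supseteq\id l$
form a basis of $I_E$. These $\Lambda$ are the ideals
$\id l\id R^{-1}$, and the products are the functions
$\prod\xi_{\id p}(x/x_{\id p})$ on $\Lambda^\sharp=\id A$. Hence
$\dim I_E=2^ur_E$, and by Theorem~\ref{thm:local}(iii) conjugation has
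trace $\sigma r_E'$ on $I_E$. The map of Theorem~\ref{thm:iso} is
injective on the eigenspace for $(-1)^{|\kappa|}$, and its defining
series vanishes on the other eigenspace. The theorem follows.
\end{proof}

\begin{Corollary}
One has $J_{1,L}\ne0$ for some $L$ of rank one if and only if $4$
divides $g$ and $K$ has a totally imaginary quadratic extension which
is unramified at all finite primes.
\end{Corollary}
\begin{proof}
Here $\id f=\id o$, so the admissible extensions are those named in
the corollary. Theorems~\ref{thm:cyclic} and~\ref{thm:weight-one}
show that the conditions are necessary. Conversely, let $\chi_E$ be
the narrow class character belonging to such an extension. Its root
number is $i^{-g}\chi_E(\id d)$, and this equals $1$ since
$L(s,\chi_E)=\zeta_E(s)/\zeta_K(s)$. If $4|g$, then a prime ideal
$m\id d$ in the narrow class of $\id d$ therefore splits in $E$. For
$L=(\id o,mx^2)$ we have $r_E=2$ and $r_E'=0$.
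\end{proof}

The field $\Q(\sqrt2,\sqrt3)$, for example, has nonzero Jacobi forms
of weight~$1$ and trivial character. For $E$ one can take the field
of $24$th roots of unity.

\section{Theta Blocks of Weight One}
\label{sec:blocks}

From now on $K=\Q$, and $m$ is a positive integer. The space
$J_{1,m}(\varepsilon^h)$ vanishes for odd $h$. For even $h$ we write
$\nu=h/24=j/l$ in lowest terms, so that $\id f=l\Z$. An admissible
field has discriminant $D=-3$ or $D=-4$, with $D|l$. Its ring of
integers $\id O$ is principal, and the ideals $\id R$ are generated by
the numbers $\bar\rho$ with $|\rho|^2=m|D|/l$. If there is such a
$\rho$, the norm condition on $m\nu$ becomes $j\equiv1\bmod D$. This
leaves the seven pairs $(D,h)$ of the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{rr|l|l}
D&h&\text{standard family}&m\\
\hline
-4&2&\vartheta_a^*\vartheta_b^*&\frac32(a^2+b^2)\\
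-4&6&\vartheta_a\vartheta_b&\frac12(a^2+b^2)\\
-4&10&\vartheta_a\vartheta_b\vartheta_{a+b}\vartheta_{a-b}/\eta^2
&\frac32(a^2+b^2)\\
-3&2&\text{none}&4(a^2+ab+b^2)\\
-3&4&\vartheta_a\vartheta_b^*&\frac12(a^2+3b^2)\\
-3&8&\vartheta_a\vartheta_b\vartheta_{a+b}/\eta&a^2+ab+b^2\\
-3&14&\vartheta_a\vartheta_b\vartheta_{a+b}\vartheta_{a-b}
\vartheta_{2a+b}\vartheta_{a+2b}/\eta^4&4(a^2+ab+b^2)
\end{array}
$$

Let $\Lambda$ be the lattice $(l/\sqrt D)\id O$ with the form
$|\alpha|^2/l$, so that $\Lambda^\sharp=\id O$. By
Theorem~\ref{thm:local} the space
$I=\big(W(\Lambda)\otimes\C(\varepsilon^h)\big)^\Mp$ has dimension $2$
for $h=4$ and dimension $1$ otherwise. We substitute
$x=-\alpha\sqrt D/(l\bar\rho)$ in $\vartheta_{\id R,\xi}$ and write
$y(\alpha)=(\alpha-\bar\alpha)/\sqrt D$. Then the summand of
$J_{1,m}(\varepsilon^h)$ which belongs to $D$ is spanned by the series
\begin{equation}
\label{eq:theta-rho}
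\sum_{\alpha\in\id O}
\lambda(\alpha)\,q^{|\alpha|^2/l}\,\zeta^{y(\alpha\rho)}
\qquad\big(\lambda\in I,\quad\rho\in\id O,\quad|\rho|^2=m|D|/l\big).
\end{equation}
These are the restrictions $\vartheta_\lambda(\tau,xz)$ along the
vectors $x\in\Lambda$ with $Q(x)=m$. For $h=16$ and $h=8$ we have
recovered Theorems~11 and~12 of \cite{Sko 08}. The next lemma is the
known part of the theta block problem (cf.~\cite[\S12]{GSZ 19}). We
include the short proof.

\begin{Lemma}
\label{lem:families}
For $(D,h)\ne(-3,2)$ the series \eqref{eq:theta-rho} span the same
space as the members of index $m$ of the standard family.
\end{Lemma}
\begin{proof}
Replace $az$ and $bz$ by independent variables. The result is a
nonzero Jacobi form of weight $1$ and character $\varepsilon^h$. For
$h=8,10,14$ this follows from the Macdonald identities for $A_2$,
$B_2$, $G_2$ (\cite{Ma 72}, \cite[Theorem~10.1]{GSZ 19}). Its index is
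the lattice of those $(a,b)\in\Z^2$ for which the last column is
integral, and this lattice is isometric to $\Lambda$. By
\eqref{eq:theta-expansion} the form equals $\vartheta_\lambda$ for a
real valued $\lambda\ne0$ in $I$. This proves the lemma for $h\ne4$.
For $h=4$ the substitution $\alpha\mapsto\omega\alpha$ has the
eigenvalues $\omega^{\pm1}$ on $I$. Hence $\lambda(\alpha)$ and
$\lambda(\omega\alpha)$ span $I$, and both give the same set of series
\eqref{eq:theta-rho}.
\end{proof}

For $h=2$ we denote the two summands by $J_m^{(-4)}$ and $J_m^{(-3)}$.
We write $\vartheta_\rho$ for the series \eqref{eq:theta-rho} with
$\lambda=\xi_2\xi_3$, where the nonzero values of $\xi_2$ and $\xi_3$
are given by
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
D&\xi_2=1&\xi_2=-1&\xi_3=1&\xi_3=-1\\
\hline
-4&1\bmod2&i\bmod2&\pm1\bmod3&\pm i\bmod3\\
-3&1,\omega,\omega^2\bmod4&-1,-\omega,-\omega^2\bmod4
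&1\bmod\sqrt{-3}&-1\bmod\sqrt{-3}
\end{array}
$$
The function $\lambda$ is invariant under units and under conjugation.
So $\vartheta_\rho$ depends only on the class of $\rho$ modulo these
operations. Its coefficient of $q^{1/12}$ is $\sum_u\zeta^{y(u\rho)}$,
where $u$ runs through the units. Hence, for each $D$, the classes
index a basis of $J_m^{(D)}$.

\begin{Theorem}
\label{thm:four}
The theta blocks in $J_{1,m}(\varepsilon^2)$ which do not lie in
$J_m^{(-4)}$ are exactly the following ones, where $d$ is a positive
integer:
\begin{gather*}
\eta^2\,\frac{\vartheta_{3d}}{\vartheta_d}\quad(m=4d^2),
\qquad\qquad
\eta^2\,\frac{\vartheta_{3d}\vartheta_{8d}}{\vartheta_d\vartheta_{4d}}
\quad(m=28d^2),\\
\eta^2\,\frac{\vartheta_{5d}}{\vartheta_d}
\quad\text{and}\quad
\eta^2\,\frac{\vartheta_d\vartheta_{6d}}{\vartheta_{2d}\vartheta_{3d}}
\quad(m=12d^2).
\end{gather*}
\end{Theorem}

No bound on the number of theta factors is assumed here. The proof is
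given in section~\ref{sec:proofs}. The theorem settles the question
raised in \cite{Sko 08} for every index and every character.

\begin{Theorem}
\label{thm:span}
The theta blocks span $J_{1,m}(\varepsilon^h)$ if
$h\not\equiv2\bmod24$ or $4\nmid m$. Let
$r(M)=\sum_{t|M}\big(\frac{-3}t\big)$. In $J_{1,4M}(\varepsilon^2)$
the span of the theta blocks has codimension $\lceil r(M)/2\rceil-1$
if $M$ is of the form $d^2$, $3d^2$ or $7d^2$, and codimension
$\lceil r(M)/2\rceil$ otherwise. Thus they span this space if and only
if either $r(M)=0$, or $M$ has one of the three forms and no prime
$p\equiv1\bmod3$ divides $d$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:families} we only have to project the theta blocks
to $J_m^{(-3)}$. This space is zero unless $m=4M$. There are $r(M)$
ideals of norm $M$ in $\Z[\omega]$, and at most one of them equals its
conjugate. So $\dim J_{4M}^{(-3)}=\lceil r(M)/2\rceil$, which is $1$
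for $M=1,3,7$. The substitution $z\mapsto dz$ takes $\vartheta_\rho$
to $\vartheta_{d\rho}$. By Theorem~\ref{thm:four} the projections
therefore span a line if $M$ is $d^2$, $3d^2$ or $7d^2$, and they
vanish otherwise.
\end{proof}

\begin{Remark}
The first exceptional indices are $52$, $76$, $84$, $124$, $148$,
$156$, $172$ and $196$. The smallest one can be checked directly. The
space $J_{1,52}(\varepsilon^2)$ is spanned by a form which begins with
$$
q^{1/12}
\big(\zeta^4+\zeta^3+\zeta+\zeta^{-1}+\zeta^{-3}+\zeta^{-4}\big).
$$
This Laurent polynomial is negative at $\zeta=-1$, so it has a real
zero below $-1$. The leading coefficient of a theta block vanishes
only at roots of unity.
\end{Remark}

\section{Proofs}
\label{sec:proofs}

It remains to prove Theorems~\ref{thm:local} and~\ref{thm:four}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose first that $E=F\times F$. We scale the coordinates so that
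$Q(x,y)=xy$. The partial Fourier transform
$\Phi(x,y')=\int f(x,y)\psi(yy')\,dy$ turns the Weil representation
into the natural action on functions of row vectors. Every orbit of
$\SL R$ contains a vector $(0,y')$, and this vector is fixed by all
$[1,b;0,1]$. Hence $\Inv_\nu(V)=0$ for $s>0$.

For $s=0$ the characteristic functions of the sets $\pi^jR^2$ form a
basis of the invariant $\Phi$. They correspond to multiples of the
characteristic functions of the lattices $\pi^jR\times\pi^{-j}R$,
which are the ideals named in (i). Let $j_0$ and $j_1$ be the smallest
and the largest $j$ in a linear combination. Its support contains
$(\pi^{j_0},0)$ and $(0,\pi^{-j_1})$. It thus spans the sum of the
lattices which occur, and the period module is their intersection.
Applied to the characteristic function of an even self-dual lattice,
this shows that the lattice is one of the ideals.

Now let $E$ be a field. Then $\id A=\{x:Q(x)\in\pi^{-s}R\}$ is a
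fractional ideal, and
$\id A^\sharp=\id A\,(a\Nm\id A)^{-1}\id D^{-1}$. Let
$f\in\Inv_\nu(V)$ and $f(x_0)\ne0$. Both $f$ and $\hat f$ are
supported on $\id A$, so $f$ is periodic under $\id A^\sharp$. For
$y\in\id A^\sharp$ we thus have $Q(x_0+y)\equiv Q(x_0)\bmod R$. Hence
$Q(\id A^\sharp)\subseteq R$. For $s=0$ this means
$\id A^\sharp=\id A$, i.e.~$\delta=0$ and $a\Nm\id A=R$, and then $f$
is constant on $\id A$. The converse is clear, so (i) is proved.

For $s>0$ we have $\id A=x_0\id O$ and
$\id A^\sharp=\pi^s\id D^{-1}x_0$, and $Q(\id A^\sharp)\subseteq R$
means $\delta\le s$. The conductor of $E/F$ equals its discriminant.
So $1+\pi^sR$ consists of norms, and $Q$ represents $\nu$. The
conditions in (ii) are thus necessary.

Assume that they hold. Dividing by $x_0$ we identify $V$ with
$(E,\nu\Nm)$. Then $\Inv_\nu(V)$ consists of those functions on
$M=\id O/\pi^s\id D^{-1}$ which, together with their Fourier
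transforms, are supported on $X$. The group $X$ acts on $M$ by
isometries. Hence $\Inv_\nu(V)$ is spanned by the characters $\xi$ of
$X$ which it contains, and $\hat\xi(ux)=\xi(u)\hat\xi(x)$ for
$u\in X$. By Parseval's identity $\hat\xi$ is supported on $X$ if and
only if $|\hat\xi(1)|=1$, that is, if and only if
$$
|G(\xi)|^2=|M|,\qquad\text{where}\quad
G(\xi)=\sum_{x\in X}\xi(x)\,\psi(\nu\Tr x).
$$
A ramified extension has $\delta=1$ in residue characteristic $3$ and
$\delta\ge2$ in residue characteristic $2$. So there are five cases.
We denote by $i$ and $\omega$ roots of unity of order $4$ and $3$ in
$E$, and by $\Pi$ a prime element of $E$. We set $c=\psi(\nu)$, which
is a primitive third root of unity in the first two cases.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccc|c|c|l}
|R/\pi R|&s&\delta&|M|&X&G(\xi)\\
\hline
3&1&1&3&\{\pm1\}&c^2+\xi(-1)c\\
3&1&0&9&\langle i\rangle&c^2+\xi(-1)c+\xi(i)+\xi(-i)\\
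2&1&0&4&\langle\omega\rangle&1-\xi(\omega)-\xi(\omega^2)\\
2&2&0&16&\langle\omega\rangle\times\{1,1+\pi\}
&c^2\big(1+\xi(1+\pi)\big)\\
&&&&&{}+c^{-1}\big(\xi(\omega)+\xi(\omega^2)\big)
\big(1-\xi(1+\pi)\big)\\
2&2&2&4&\{1,1+\Pi\}&c^2\big(1-\xi(1+\Pi)\big)
\end{array}
$$
In the last three cases we used that $\psi$ equals $-1$ on
$\pi^{-1}R^*$. In the last one we also used that $\Tr\Pi$ and
$\Nm\Pi$ are prime elements of $R$. For the trace this holds because
$\id D=(2\Pi-\Tr\Pi)\id O=\Pi^2\id O$. From the table,
$|G(\xi)|^2=|M|$ holds exactly for the characters of order $3$ in the
third case, and for the character of order $2$ in the other cases.

The support of a nonzero element of $\Inv_\nu(V)$ is all of $X$,
except in the third case, where it contains at least two of the three
elements. It always spans $M$. This gives the period module and
completes (ii).

Conjugation takes $\xi(x/x_0)$ to
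$\xi(\bar x_0/x_0)\,\xi^{-1}(x/x_0)$. So its trace is $0$ in the third
case. In the other cases consider the subgroup $H$ of $E^*$ generated
by $F^*$ and the units with image in $X$. It has index $2$, and it
consists of all $x$ with $\Nm x\in{F^*}^2(1+\pi^sR)$. The character
$x\mapsto\xi(\bar x/x)$ is trivial on $H$. It equals $-1$ at $\Pi$,
$1+i$, $1+\pi\omega$ and $\Pi$, respectively. Since $\Nm x_0=\nu/a$,
this proves (iii).
\end{proof}

For Theorem~\ref{thm:four} we expand a theta block around the points
$z=x\tau$, where $x$ has denominator $1$, $2$, $3$, $4$ or $6$, and we
compute the leading terms in two ways. A theta block of weight $1$ has
the form
$$
\phi=\eta^2\prod_{a\ge1}(\vartheta_a/\eta)^{c_a}
$$
with integers $c_a$, almost all zero. We set
$$
P_k=\prod_{k|a}\big(\zeta^{a/2}-\zeta^{-a/2}\big)^{c_a},
\qquad
n_k=\sum_{k|a}c_a,
\qquad
\ord(x)=\frac1{12}+\frac12\sum_ac_a\,\BP(ax).
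$$
The last function is the order at infinity of \cite[\S2]{GSZ 19}. A
power series with constant term $1$ has a unique expansion as a
product of powers of the $1-\zeta^a$. Hence $P_1$, even if it is known
only up to a constant, determines $\phi$. For the same reason, if all
exponents of $P_k$ are congruent modulo $j$, then $P_k$ contains only
factors with $j|a$.

For any function $\phi$ of index $m$ and any rational $x$ we write
$$
\phi[x]=q^{mx^2}\zeta^{2mx}\,\phi(\tau,z+x\tau).
$$
We say that a Laurent polynomial is {\it symmetric about $t$} if
$\zeta^{t+r}$ and $\zeta^{t-r}$ have the same coefficient for all $r$.

\begin{Lemma}
\label{lem:leading}
Let $\phi$ be a theta block of weight $1$, and let $x$ have
denominator $k$. Then the lowest term of the $q$-expansion of
$\phi[x]$ is $\pm q^{\ord(x)}\zeta^tP_k$ for some rational $t$. If
$k\in\{1,2,3,4,6\}$ and $\ord(1/j)=\frac1{12}$ for all $j|k$, then
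$n_k=0$. In this case $\zeta^tP_k$ is symmetric about $t$ and does not
vanish at $\zeta=1$.
\end{Lemma}
\begin{proof}
The map $\phi\mapsto\phi[x]$ is multiplicative, and
$$
\vartheta_a[x]
=\sum_r\Big(\frac{-4}r\Big)\,q^{(r/2+ax)^2/2}\,\zeta^{a(r/2+ax)}.
$$
The lowest exponent of $q$ is $\frac1{24}+\frac12\BP(ax)$. Its
coefficient is $\pm(\zeta^{a/2}-\zeta^{-a/2})$ if $k|a$, and it is a
power of $\zeta$ up to sign otherwise. This proves the first
statement. For the five values of $k$ the number $\BP(a/k)$ depends
only on $\gcd(a,k)$. Hence $\ord(1/k)-\frac1{12}$ is a linear
combination of the $n_j$ with $j|k$. The coefficient of $n_k$ is
$\frac1{12}$, $\frac18$, $\frac19$, $\frac18$ and $\frac16$,
respectively, and $n_k=0$ follows by induction. Finally, $n_k$ is the
order of $P_k$ at $\zeta=1$, and
$P_k(\zeta^{-1})=(-1)^{n_k}P_k(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
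We first check that the four functions have the stated properties. We
may take $d=1$. They are holomorphic on $\HP\times\C$, and they are
holomorphic at infinity if $\ord(x)\ge0$ for all $x$. The function
$\ord$ is even and has period $1$. On $[0,\frac12]$ it is pieced
together from polynomials $\frac n{12}-rx+mx^2$ with the following
pairs $(n,r)$:
$$
\begin{array}{l|c|l}
\eta^2\vartheta_3/\vartheta_1&m=4&(1,1),\ (13,4)\\
\eta^2\vartheta_5/\vartheta_1&m=12&(1,2),\ (13,7),\ (37,12)\\
\eta^2\vartheta_1\vartheta_6/(\vartheta_2\vartheta_3)&m=12
&(1,1),\ (13,7),\ (25,10)\\
\eta^2\vartheta_3\vartheta_8/(\vartheta_1\vartheta_4)&m=28
&(1,3),\ (13,11),\ (25,15),\ (37,18),\ (73,26)
\end{array}
$$
In each case $3r^2\le mn$, so $\ord\ge0$. The spaces $J_4^{(-4)}$ and
$J_{28}^{(-4)}$ are zero, and the forms in $J_{12}^{(-4)}$ involve
only even powers of $\zeta$. So none of the four functions lies in
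$J_m^{(-4)}$.

\medskip
Conversely, let $\phi\in J_{1,m}(\varepsilon^2)$ be a theta block with
a nonzero component in $J_m^{(-3)}$. Then $m=4M$, where $M$ is a norm
from $\Z[\omega]$. We write
$$
\phi=
\frac16\sum_{\rho\in\Z[\omega],\ |\rho|^2=M}b(\rho)\,\vartheta_\rho
\ +\
\frac14\sum_{\rho\in\Z[i],\ |\rho|^2=4M/3}b(\rho)\,\vartheta_\rho .
$$
Here the two index sets are regarded as disjoint, and on each of them
$b$ is invariant under units and conjugation.

If $p^2|M$ for $p=2$ or $p=3$, then $p$ divides every $\rho$ in both
sums. Hence $\phi(\tau,z/p)$ lies in $J_{1,m/p^2}(\varepsilon^2)$. It
is again a theta block, since all exponents of $P_1$ are divisible by
$p$. We may therefore assume that $4\nmid M$ and $9\nmid M$. As $M$ is
a norm, either $M\equiv1\bmod6$, or $M=3N$ with $N\equiv1\bmod6$.

Set $\gamma=12x\bar\rho/\sqrt D$. If $\gamma\in\id O$, completing the
square gives
$$
\vartheta_\rho[x]=\sum_{\alpha\in\id O}
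\lambda(\alpha+\gamma)\,q^{|\alpha|^2/12}\,\zeta^{y(\alpha\rho)}.
$$
For all $x$ used below $\gamma$ is integral and not prime to $6$, so
that $\lambda(\gamma)=0$. Then $\phi[x]$ contains no power of $q$
below $q^{1/12}$, and the coefficient of $q^{1/12}$ is
\begin{equation}
\label{eq:Ax}
A_x=\sum_D\sum_\rho
b(\rho)\,\lambda\big(1+12x\bar\rho/\sqrt D\big)\,\zeta^{y(\rho)}.
\end{equation}
If $A_x\ne0$, Lemma~\ref{lem:leading} gives $\ord(x)=\frac1{12}$ and
$A_x=\pm\zeta^tP_k$. For evaluating \eqref{eq:Ax} we note that, for
$D=-3$, one has $\xi_2(\alpha)\ne0$ exactly if
$|\alpha|^2\equiv1\bmod4$. If in addition $\Tr\alpha$ is odd, then
$\xi_2(\alpha)\equiv-\Tr\alpha\bmod4$.

\medskip
{\it The case $M\equiv1\bmod6$.} Only $D=-3$ occurs. The argument of
$\lambda$ in \eqref{eq:Ax} is $1+4x\mu$, where
$\mu=-\sqrt{-3}\,\bar\rho$ has trace $-3y(\rho)$ and norm $3M$. The
factor $\xi_3$ equals $1$, and we find
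$$
A_{1/2}=-\sum_{y(\rho)\text{ even}}b(\rho)\,\zeta^{y(\rho)},
\qquad
A_{1/4}=\pm\sum_{y(\rho)\equiv M\bmod4}b(\rho)\,\zeta^{y(\rho)}.
$$
On the six associates of $\rho$ the function $y$ takes values $\pm e$,
$\pm r_1$, $\pm r_2$, where
$$
e+r_1+r_2=0,\qquad e^2+r_1^2+r_2^2=2M,
$$
and where $e$ is even and $r_1$, $r_2$ are odd. Every value of $y$ is
taken by exactly two elements of norm $M$. These are of the form
$\rho$ and $-\bar\rho$, and they differ since $3\nmid M$. So no terms
cancel, and $A_0$, $A_{1/2}$, $A_{1/4}$ are nonzero.

Since $M-3(e/2)^2$ is a square, we have $e\equiv M-1\bmod4$. The
exponents of $P_2$ are thus congruent modulo $4$, whence $P_2=P_4$.
Therefore $A_{1/4}=\pm\zeta^tA_{1/2}$ with an odd integer $t$. We
compare the exponents on both sides and ignore the coefficients. Let
$\langle\ \rangle$ denote the unweighted mean over the classes of
associates in the support of $b$. Exactly one of $\pm r_1$ and one of
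$\pm r_2$ is congruent to $M$ modulo $4$. Hence, for even $k$,
$$
\big\langle r_1^k+r_2^k\big\rangle
=\big\langle(t+e)^k+(t-e)^k\big\rangle .
$$
By Newton's identities $e^k+r_1^k+r_2^k$ equals $2M$, $2M^2$ and
$2M^3+3(e^3-Me)^2$ for $k=2,4,6$. With $v=t^2/M$ and
$\mu_k=\langle e^k\rangle/M^{k/2}$ we obtain
\begin{align*}
2-\mu_2&=2v+2\mu_2,\\
2-\mu_4&=2v^2+12v\mu_2+2\mu_4,\\
2+3\mu_2-6\mu_4+2\mu_6&=2v^3+30v^2\mu_2+30v\mu_4+2\mu_6 .
\end{align*}
The first two equations give $\mu_2=\frac23(1-v)$ and
$\mu_4=\frac23(1-v)(1-3v)$. In the third one $\mu_6$ cancels, and it
becomes
$$
v\,(v-1)\,(7v-1)=0 .
$$
As $t$ is odd, $v\ne0$. If $v=1$, then $\mu_2=0$. So $e=0$ for all
classes, and $A_0$ is a multiple of $\zeta^t+1+\zeta^{-t}$. If
$v=\frac17$, then $\mu_2=\frac47$ and $\mu_4=\mu_2^2$. So $e=\pm2t$
for all classes, and $A_0$ is a multiple of
$$
\sum_{j=1}^3\big(\zeta^{jt}+\zeta^{-jt}\big)
=\big(\zeta^t+1+\zeta^{-t}\big)\big(\zeta^{2t}+\zeta^{-2t}\big).
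$$
Since $A_0=P_1$ determines $\phi$, we arrive at the functions of index
$4d^2$ and $28d^2$, with $d=|t|$.

\medskip
{\it The case $M=3N$ with $N\equiv1\bmod6$.} For both discriminants we
have $\rho=\sqrt D\,\beta$ with $\beta\in\id O$ and $|\beta|^2=N$. We
regard $b$ as a function of $\beta$. Then \eqref{eq:Ax} reads
$$
A_x=\sum_D\sum_\beta b(\beta)\,\lambda(1-12x\beta)\,\zeta^{\Tr\beta}.
$$
Let $G$ and $H$ be the sums $\sum b(\beta)\zeta^{\Tr\beta}$ for $D=-4$
and $D=-3$, respectively. Let $G_j$ and $H_j$ be their parts with
exponents congruent to $j$ modulo $6$. Within one field the trace
determines $\beta$ up to conjugation, so no terms cancel inside $G$ or
inside $H$. Modulo $6$ the traces of the associates of $\beta$ are
$2,4,0,0$ for $D=-4$, and $2,4,1,1,5,5$ for $D=-3$. In the latter
case, if $\beta$ has trace $2$ modulo $6$, the associates with trace
$5$ modulo $6$ are $\omega\beta$ and $\omega^2\beta$. From the values
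of $\xi_2$ and $\xi_3$ we find
\begin{gather*}
A_0=G+H,\qquad
A_{1/2}=G-H_2-H_4,\qquad
A_{2/3}=G_2-H_2-H_5,\\
A_{1/6}=G_2+H_2,\qquad
A_{1/4}=\pm\sum_{\beta\in\Z[\omega],\ \Tr\beta\equiv-N\bmod4}
b(\beta)\,\zeta^{\Tr\beta}.
\end{gather*}
By assumption $H\ne0$. Hence $A_0$, $A_{2/3}$ and $A_{1/4}$ are
nonzero. So is $A_{1/2}$, because either $G=0$ or $G_0\ne0$.
Lemma~\ref{lem:leading} gives $n_1=n_2=n_3=n_4=0$. Each class of
associates contributes two terms to $A_{1/4}$ and one term to $H_2$.
Therefore
$$
s:=H_2(1)=\pm\tfrac12A_{1/4}(1)\ne0 .
$$

For an exponent $r$ of $G$ the number $4N-r^2$ is a square, and for an
exponent of $H$ it is three times a square. So $G_2$ and $H_2$ can
have a common exponent only if $N=k^2$, where we choose the sign so
that $k\equiv1\bmod6$. The common exponent is then $2k$.

Suppose that $G_2=\pm H_2$. Then $b$ is supported on the associates of
$k$, and
$$
A_0=s\big(\zeta^{2k}+2\zeta^k+2\zeta^{-k}+\zeta^{-2k}\big)
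\pm s\big(\zeta^{2k}+2+\zeta^{-2k}\big).
$$
The two signs give the two functions of index $12d^2$, with $d=|k|$.

It remains to show that $G_2+H_2$ and $G_2-H_2$ cannot both be
nonzero. Assume that they are. Then $n_6=0$, and $G_2+H_2$ is
symmetric about some point. Write $A_{2/3}=\pm\zeta^tP_3$. Since
$\sum_{3|a}ac_a\equiv n_3-n_6\equiv0\bmod2$, the exponents of $P_3$
are integers, and so is $t$. The reflection $r\mapsto2t-r$ thus
preserves parity. Hence $G_2-H_2$ and $H_5$ are both symmetric about
$t$. Their exponents are congruent to $2$ modulo $3$, so $t\ne0$.

We have $H_5(1)=2s$, and $1+\omega+\omega^2=0$ gives
$H_2'(1)=-H_5'(1)=-2st$. This is different from $st$, so $H_2$ is not
symmetric about $t$. Therefore $G_2+H_2$ and $G_2-H_2$ have different
centres, and hence different sets of exponents. It follows that
$N=k^2$, that $2k$ is an exponent of both $G_2$ and $H_2$, and that
the two sets are, in some order, $S$ and $S\cup\{2k\}$. Here $S$ is
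not empty, and $|r|<2|k|$ for all $r\in S$.

List $S\cup\{2k\}$ monotonically as $r_0=2k,r_1,\dots,r_J$. Both sets
are symmetric, so
$$
r_j+r_{J-j}=r_0+r_J,\qquad r_{j+1}+r_{J-j}=r_1+r_J\qquad(0\le j<J).
$$
Hence $r_j=2k-jw$ with a nonzero multiple $w$ of $6$. For
$1\le j\le J$ the number
$$
4N-r_j^2=jw\,(4k-jw)
$$
is a nonzero square or three times one. After removal of all factors
$3$ it is thus congruent to $1$ modulo $3$. Since
$4k-jw\equiv1\bmod3$, this cannot hold for both $j=1$ and $j=2$. So
$S$ consists of one even number $r$, and $t=r$ or $t=k+\frac r2$.

If $r$ is an exponent of $G_2$, then $H_5=2s\zeta^{-k}$, whence
$t=-k$. This gives $r=-k$ or $r=-4k$. Both are impossible, since $k$
is odd and $|r|<2|k|$. If $r=\Tr\beta$ is an exponent of $H_2$, then
$H_5$ has exactly three exponents, namely $-k$, $\Tr(\omega\beta)$ and
$\Tr(\omega^2\beta)$. Their sum is $-k-r$, and by symmetry it equals
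$3t$. This gives $r=-k/4$ or $r=-8k/5$. The first value is not an
integer. For the second one $4N-r^2=(6k/5)^2$, which is not three
times a square. This contradiction completes the proof.
\end{proof}

\end{document}
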